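\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Jp}{\mathcal J}
\newcommand{\dt}[1]{(#1)^{\displaystyle\cdot}}

\title{The reflected Guderley shock: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jang, Liu and Schrecker that the Guderley
converging shock in a perfect gas with $\ga\in(1,3]$ continues past collapse as a
self-similar flow with one expanding shock. The proof rests on a Riccati equation for the
logarithmic pressure gradient, and every inequality in it can be checked by hand. It also
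extends the uniqueness of the reflected shock from $\ga\in(1,\frac53]$ to all
$\ga\in(1,3]$.
\end{abstract}

\tableofcontents

\section{Introduction}

A strong spherical or cylindrical shock that runs into a cold gas at rest reaches the
centre in finite time, with unbounded velocity and pressure, and is then reflected. The
self-similar description of this process is due to Guderley \cite{Gud} and to Landau and
Stanyukovich \cite{Sta}, and Lazarus \cite{Laz} made a thorough numerical study of it.
Jang, Liu and Schrecker constructed the converging phase in \cite{JLS1} and the reflected
phase in \cite{JLS2}. This paper gives a simpler proof of the second result.

The flow is governed by the radial Euler equations
\begin{equation}\label{euler}
\begin{gathered}
\rho_t+r^{-m}(r^m\rho u)_r=0,\qquad (\rho u)_t+r^{-m}(r^m\rho u^2)_r+p_r=0,\\
\Big(\frac{\rho u^2}2+\frac p{\ga-1}\Big)_t
+r^{-m}\Big(r^mu\Big(\frac{\rho u^2}2+\frac{\ga p}{\ga-1}\Big)\Big)_r=0,
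\end{gathered}
\end{equation}
with $m=1$ in cylindrical and $m=2$ in spherical symmetry. The sound speed is
$c=\sqrt{\ga p/\rho}$. A self-similar flow with exponent $\la>1$ has the form
\begin{equation}\label{ansatz}
u=-\frac r{\la t}V(x),\qquad c=-\frac r{\la t}C(x),\qquad \rho=R(x),\qquad x=\frac t{r^\la}.
\end{equation}
Throughout the paper we write
\[
n=m+1,\qquad \al=\frac{\ga-1}2,\qquad \mu=\la-1=m\ga z,\qquad U=1+V,\qquad
\dot f=\la x\frac{df}{dx}.
\]
At fixed $t$ the dot is $-r\partial_r$. Where the flow is smooth, \eqref{euler} reduces to
the classical system \cite{Laz}
\begin{equation}\label{ode}
\dot V=-\frac GD,\qquad \dot C=-\frac FD,\qquad \frac{\dot R}R=\frac{nV-\dot V}U,
\end{equation}
in which
\begin{align*}
D&=U^2-C^2,\qquad G=C^2(nV+2mz)-VU(U+\mu),\\
F&=C\Big[C^2\Big(1+\frac{mz}U\Big)-(1+m\al)U^2+\big(m\al+\mu(\al-1)\big)U-\al\mu\Big].
\end{align*}
The converging solution of \cite{JLS1} exists for a special exponent
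$\la=\la_{std}(\ga,m)$. As $t\to0^-$ it tends to the state
\begin{equation}\label{data}
\rho(0,r)=R(0),\qquad u(0,r)=-v_1\frac{r^{1-\la}}\la,\qquad c(0,r)=c_1\frac{r^{1-\la}}\la,
\end{equation}
where $R(0)$, $v_1$ and $c_1$ are positive constants. We prove this along the way.

\begin{theorem}\label{thm:main}
Let $\ga\in(1,3]$, $m\in\{1,2\}$ and $\la=\la_{std}$. The system \eqref{euler} with initial
data \eqref{data} has an entropy-admissible weak solution for $t>0$ of the form
\eqref{ansatz}. It is smooth in $r>0$ except for one shock, located at
$r=(t/x_H)^{1/\la}$ for some $x_H>0$, and its density is bounded. It is the only piecewise
smooth solution of the form \eqref{ansatz} that has these data, has a single admissible
shock, and follows the connection curve $\Gamma_\infty$ of Section~\ref{sec:setup} behind
that shock.
\end{theorem}

In \cite{JLS2} existence is proved for $\ga\in(1,3]$, and uniqueness for
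$\ga\in(1,\ga_\star)$, where $\ga_\star\approx1.7$. We are not aware of an earlier proof of
uniqueness on the whole range. The argument of \cite{JLS2} uses a power series at the
origin of the phase plane, several barriers on different parameter ranges, two approximate
integrations, and twenty polynomial statements verified by Sturm's theorem. Here one
Riccati inequality replaces most of this, and a single parabola covers the parameters that
remain. We use no result of \cite{JLS2}. Besides standard ODE theory, we need only the
description of the converging solution in Theorem~\ref{thm:collapse}.

Several ingredients come from earlier work. The plan of matching the jump locus of the
outer flow with the trajectory from a saddle at infinity is classical \cite{Gud,Laz}. The
idea of deducing uniqueness from the monotonicity of the Mach number ahead of the shock
and of $V$ behind it comes from \cite{JLS2}. Our parabola is a variant of the barrier
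$V=-C(1+C)$ used there. Like \cite{JLS2}, and like the work of Chen, Cialdea, Shkoller and
Vicol \cite{CCSV} on another family of implosions, we use it to exploit a lower bound for
the Mach number at collapse. Riccati equations for gradients go back to Lax \cite{Lax}; see
\cite{CEH} for radial non-isentropic flow. That converging/diverging similarity flows are
weak solutions, granted their existence, was shown by Jenssen and Tsikkou \cite{JT}.

We also mention that the converging shock can arise from shock-free data \cite{CSV}, and
that it is radially stable for $m=2$ and $\ga\le\frac53$ \cite{Cia}. The appearance of a
reflected shock is not automatic: there are self-similar implosions that continue without
one \cite{Jen}. Excluding this behaviour is the main task below.

\subsection{The converging solution and the matching problem}\label{sec:setup}

The quadratic polynomial
\begin{equation}\label{q}
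q(V)=V(U-\ga z)+2zU=2zU^2+Vh,\qquad h=(1-2z)U-\ga z,
\end{equation}
organises the phase plane. For $0<z\le z_M=(\sqrt\ga+\sqrt2)^{-2}$ it has real roots
$V_6\le V_8$. With $U_i=1+V_i$ we have $V_6V_8=2z$ and $U_6U_8=\ga z$, and both roots lie in
$(-1,0)$. In the notation of \cite{Laz}, the points
\[
P_6=(V_6,U_6),\qquad P_8=(V_8,U_8),\qquad P_9=(V_8,C_9)=(V_8,-U_8)
\]
are triple points, meaning that $F=G=D=0$ there.

\begin{theorem}[{\cite{JLS1}, main theorem and the remark after it}]\label{thm:collapse}
Let $\ga\in(1,3]$ and $m\in\{1,2\}$. There is a value $z=z_{std}\in(0,z_M]$ for which
\eqref{ode} has a smooth solution on $[-1,0)$ with the following properties.
\begin{itemize}
\item[(i)] At $x=-1$ it equals
$P_1=(V_1,C_1)=\big(-\frac2{\ga+1},\frac{\sqrt{2\ga(\ga-1)}}{\ga+1}\big)$, with
$R=\frac{\ga+1}{\ga-1}$.
\item[(ii)] $V$ is strictly increasing, $C$ is strictly decreasing, and $(V,C)\to(0,0)$ as
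$x\to0^-$.
\item[(iii)] It crosses the sonic line $D=0$ once, at some $x_*\in(-1,0)$. The crossing
point $(V_*,C_*)$ is either $P_6$, or it is $P_8$ and $z>\min\{z_1,z_2\}$, where
\[
z_1=\frac{\sqrt5-1}{2(1+\sqrt5+\ga)},\qquad z_2=\frac{\sqrt{33}-3}{6+2\sqrt{33}+4\ga}.
\]
\end{itemize}
\end{theorem}

From now on we fix any such $z$ and solution. Since $\ga z_M<\frac13$ for $\ga\le3$, we have
$\mu<\frac m3<1$. Put $b=|V_8|/U_8$, so that $U_8=1/(1+b)$. Then
\begin{equation}\label{b}
b\,\frac{|V_6|}{U_6}=\frac2\ga,\qquad b^2\le\frac2\ga,\qquad \al b<1.
\end{equation}
The last inequality says that $U_1=1+V_1=\al/(1+\al)$ is less than $U_8$, which follows
from (ii) and (iii). The ratio $h/U$ increases with $U$, and it equals $2z/b$ at $V_8$ by
\eqref{q}. Hence
\begin{equation}\label{h}
\frac{2z}b\,U\le h<U\qquad\text{for }V\ge V_8.
\end{equation}

For $t>0$ we have $C<0$. Let $y=C^2/U^2$, so that $D=U^2(1-y)$. Consider a shock along a
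curve $x=\text{const}>0$. Let $(V,C,R)$ be the state ahead of it and $(V_+,C_+,R_+)$ the
state behind it. The Rankine--Hugoniot conditions are
\[
U_+=\frac{\al+y}{1+\al}\,U,\qquad C_+^2+\al U_+^2=C^2+\al U^2,\qquad R_+U_+=RU,
\]
and the shock is admissible, in the sense of Lax, when $U>0$ and $y<1$. The first two
conditions are equivalent to
\begin{equation}\label{RH}
U_+=\frac{\al+y}{1+\al}\,U,\qquad (\al+y_+)(\al+y)=(1+\al)^2.
\end{equation}
They define the jump map $\Jp(V,C)=(V_+,C_+)$, with $C_+<0$.

Behind the shock, the trajectory is required to tend to
\[
P_\infty=(\overline V_\infty,-\infty),\qquad \overline V_\infty=-\frac{2mz}n,
\]
as $x\to\infty$, that is, as $r\to0$. We shall see that exactly one trajectory in
$\{D<0\}$ does so. This is the \emph{connection curve} $\Gamma_\infty$. The precise form of
the result is as follows.

\begin{theorem}\label{thm:precise}
Let $\ga\in(1,3]$, $m\in\{1,2\}$ and $z=z_{std}$.
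\begin{itemize}
\item[(i)] The solution of Theorem~\ref{thm:collapse} extends analytically through $x=0$. Its
maximal smooth extension ends at some $x_s\in(0,\infty)$, where it reaches the line
$C=-U$ at a point with $V>V_8$.
\item[(ii)] The curve $\Gamma_\infty$ is a graph $V=V_\infty(C)$ over $C\in(-\infty,C_9)$,
and it joins $P_\infty$ to $P_9$.
\item[(iii)] There is exactly one $x_H\in(0,x_s)$ for which $P_H=\Jp(V(x_H),C(x_H))$ lies on
$\Gamma_\infty$. The jump to $P_H$ is admissible, and after it the solution follows
$\Gamma_\infty$ for all $x>x_H$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{JLS2} the end point of $\Gamma_\infty$ is allowed to be either $P_9$ or a double
point $P_5$. Part (ii) shows that for $z=z_{std}$ it is always $P_9$.
\end{remark}

The proof has three steps. In Section~\ref{sec:origin} we pass through the origin by
dividing by $x$. In Section~\ref{sec:max} we show that the pressure gradient blows up at
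the end of the smooth extension, so that the trajectory misses the triple points. In
Section~\ref{sec:jump} we show that, in the coordinates $(1/y,U)$, the jump locus is an
increasing curve and $\Gamma_\infty$ is a decreasing one.

We end the introduction by rewriting \eqref{ode} in the form used in all three steps.

\begin{lemma}\label{lem:Q}
Where $D\ne0$, set
\[
Q=\frac qD,\qquad K=mUQ-nV-2mz,\qquad L=1+\frac{mz}U+m\al Q.
\]
Then \eqref{ode} reads
\begin{equation}\label{sys}
\dot V=-K,\qquad \dot C=LC,\qquad \frac{\dot R}R=m\Big(Q-\frac{2z}U\Big).
\end{equation}
Moreover $r\partial_r\ln p=-m\ga Q$, and
\begin{gather}
D\dot Q=E:=\big(2UQ-q'(V)\big)K+2C^2QL,\label{ric}\\
mC^2Q=UK+V(U+\mu).\label{mom}
\end{gather}
Finally, with $\Lambda=V(U+\mu)/U^2$ and $M=1+mz/U-\Lambda$, we have $M>0$ for $U>0$, and
\begin{equation}\label{Uy}
\dt{\ln U}=\Lambda-myQ,\qquad \tfrac12\dt{\ln y}=m(\al+y)Q+M.
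\end{equation}
\end{lemma}

\begin{proof}
Substituting $C^2=U^2-D$ in $G$ and $F$ gives
\[
G=mUq-D(nV+2mz),\qquad F=-C\Big[m\al q+D\Big(1+\frac{mz}U\Big)\Big],
\]
which proves \eqref{sys}. Since $p$ is proportional to $r^2RC^2$ at fixed $t$, we obtain
$\dt{\ln p}=-2+m(Q-2z/U)+2L=m\ga Q$. Differentiating $DQ=q$ and using
$\dot D=-2UK-2C^2L$ gives \eqref{ric}. Identity \eqref{mom} follows from $C^2Q=U^2Q-q$.
It gives the first equation in \eqref{Uy}, and the second follows from
$\frac12\dt{\ln y}=L-\dt{\ln U}$. Lastly, $UM=1+mz-\mu V/U$ is positive because $\mu<1$ and
$V/U<1$.
\end{proof}

\section{Passage through the origin}\label{sec:origin}

\begin{lemma}\label{lem:origin}
The functions $V/x$, $C/x$ and $R$ extend analytically across $x=0$, where they take
values $v_1\ge0$, $-c_1<0$ and $R(0)>0$. The extension is the only solution of \eqref{ode}
for small $x>0$ along which these three functions have these limits.
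\end{lemma}

\begin{proof}
Let $X=(V,C)$. Near $X=0$ the first two equations of \eqref{ode} read
$x\,dX/dx=X+\mathcal N(X)$, where $\mathcal N$ is analytic and $\mathcal N(X)=O(|X|^2)$.
Since $X\to0$, we have $d\ln|X|/d\ln|x|\ge\frac34$ for small $x<0$, and so
$|X|=O(|x|^{3/4})$. The vector $W=X/x$ satisfies
\begin{equation}\label{W}
\frac{dW}{dx}=\frac{\mathcal N(xW)}{x^2}.
\end{equation}
The right side is $O(|x|^{-1/2})$, so $W$ has a limit $(v_1,-c_1)$ as $x\to0^-$. We have
$v_1\ge0$ because $V<0$ for $x<0$.

At $X=0$ we have $Q=2z$ and $L=\la$. Therefore
\[
\frac d{dx}\ln\Big|\frac Cx\Big|=\frac{L-\la}{\la x},\qquad
\frac d{dx}\ln R=\frac{m(Q-2z/U)}{\la x}
\]
are both $O(|x|^{-1/4})$, hence integrable. This gives $c_1>0$ and $0<R(0)<\infty$. The
right sides of \eqref{W} and of the equation for $\ln R$ are analytic functions of $(x,W)$
near $(0,v_1,-c_1)$. The existence and uniqueness theorem for analytic ODEs completes the
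proof.
\end{proof}

This gives \eqref{data}, except for the strict inequality $v_1>0$, which is part of
Proposition~\ref{prop:max}.

\section{The maximal smooth extension}\label{sec:max}

At the time of collapse $Q=2z$. We shall show that afterwards the pressure always falls
off more steeply than this. Set
\[
\eta=Q-2z,\qquad \beta=1-m+2m(\ga+1)z.
\]
By \eqref{q},
\begin{equation}\label{eta}
D\eta=2zC^2+Vh.
\end{equation}
By \eqref{h}, the inequality $\eta>0$ is therefore automatic where $V\ge0$, $C\neq0$ and
$D>0$. The next lemma deals with $V\le0$.

\subsection{The Riccati inequality}

\begin{lemma}\label{lem:ric}
If $V_8\le V\le0$ and $\eta\ge0$, then $E\ge m(\ga+1)U^2\eta^2+\beta|V|h$.
\end{lemma}

\begin{proof}
From \eqref{q} and the definitions,
\begin{align*}
2UQ-q'&=2U\eta-h+(1-2z)|V|, & K&=mU\eta+(n-2mz)|V|\ge0,\\
C^2Q&=U^2\eta+|V|h\ge0, & L&\ge\la+m\al\eta.
\end{align*}
Hence
\[
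E\ge(2U\eta-h)\big(mU\eta+(n-2mz)|V|\big)+2\big(U^2\eta+|V|h\big)(\la+m\al\eta).
\]
Expand the right side in powers of $\eta$. The coefficient of $\eta^2$ is $m(\ga+1)U^2$,
and the constant term is $(2\la-n+2mz)|V|h=\beta|V|h$. The coefficient of $\eta$ is at least
$2\la U^2-mUh$, which is positive because $h<U$ and $m\le2$.
\end{proof}

When $\beta>0$, which is always the case for $m=1$, this is the only estimate we need.

\subsection{The case $\beta\le0$}

In this case the inflow at collapse is supersonic, and one parabola, used on both sides
of $x=0$, captures this. Note that the Mach number $N=V/C=u/c$ is analytic at $x=0$, by
Lemma~\ref{lem:origin}.

\begin{lemma}\label{lem:parabola}
Suppose that $\beta\le0$. Then $m=2$ and $z<\frac18$. Moreover, $N<-1-2C$ for $x>x_*$, for
as long as the solution exists with $U>0$, $D>0$ and $C\ge-\frac15$. In particular
$v_1>c_1$.
\end{lemma}

\begin{proof}
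The hypothesis means that $m=2$ and $4(\ga+1)z\le1$. The quantities $4(\ga+1)z_1$ and
$4(\ga+1)z_2$ increase with $\ga$ and exceed $1$ at $\ga=1$. By
Theorem~\ref{thm:collapse}, the solution therefore crosses the sonic line at $P_6$. Thus
$V_1<V_6$, and
\[
0<\tfrac12(\ga+1)^2q(V_1)=(\ga+1)(2\ga-1)z-(\ga-1)\le\frac{3-2\ga}4.
\]
So $\ga<\frac32$, that is, $\al<\frac14$. It follows that
$q(-\frac45)=\frac2{25}\big(5(2\ga+1)z-2\big)<0$. Hence $V_6<-\frac45$ and $C_*=U_6<\frac15$.
Consequently $\Psi=N+1+2C$ is negative at $x_*$, and $C<\frac15$ for $x>x_*$.

By \eqref{sys}, $C\dot N=2\big[2z+V-zV/U-(U+\al V)Q\big]$. Using the identity
\[
(U+\al V)q=U^2\Big(2z+V-\frac{zV}U\Big)+\al V^2(U-\ga z),
\]
we obtain $D\dot N=-2C\big[2z+V-zV/U+\al N^2(U-\ga z)\big]$. Together with
$D\dot C=C\big[D(1+2z/U)+2\al q\big]$, this gives
\[
\frac{d\Psi}{dx}=\frac{2C}{\la xD}\,T,\qquad
T=(D-V)-2z+\frac{z(2D+V)}U+4\al zU-\al(U-\ga z)(N^2-2V).
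\]
By continuity this also holds at $x=0$. Since $C/x<0$, the function $\Psi$ cannot have a
first zero, provided that $T>0$ whenever $\Psi=0$ and $|C|\le\frac15$.

At such a point $V=-C(1+2C)\ge-\frac7{25}$ and $U=(1+C)(1-2C)$. Thus
\[
D-V=1+UV-C^2\ge1-\tfrac{126}{625}-\tfrac1{25}>\tfrac34,\qquad 2D+V=2(D-V)+3V>0.
\]
Also $N^2-2V=(1+2C)(1+4C)>0$, and
\[
U(N^2-2V)=(1+C)(1+4C)(1-4C^2)<2.
\]
Indeed, this product is at most $1$ if $C\le0$, and at most
$\frac65\big(1+4C(1-C)\big)\le\frac{246}{125}$ if $C\ge0$. We conclude that
$T>\frac34-2z-2\al>0$. The last assertion of the lemma is the inequality $N(0)<-1$.
\end{proof}

\subsection{Arrival at the sonic line}

\begin{proposition}\label{prop:max}
There is $x_s\in(0,\infty)$ such that the solution extends analytically to $(0,x_s)$, and on
this interval
\[
C<0,\qquad V>V_8,\qquad \eta>0,
\]
while $y$ increases strictly from $0$ to $1$. As $x\to x_s$, the function $V$ tends to a
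limit $V_s>V_8$, and $dV/dx\to-\infty$. Moreover $v_1>0$.
\end{proposition}

\begin{proof}
\underline{Step 1: the interval $(0,x_s)$.}
If $v_1>0$, then $\eta>0$ for small $x>0$ by \eqref{eta}. If $v_1=0$, then $\beta>0$ by
Lemma~\ref{lem:parabola}. In that case $\dot V=\la V-2mzC^2+O(x^3)$, which gives
$V=-2mzc_1^2x^2/\la+O(x^3)$. By \eqref{eta}, $D\eta=2zc_1^2\beta x^2/\la+O(x^3)$, so again
$\eta>0$ for small $x>0$.

Let $(0,x_s)$ be the largest interval on which the solution exists with $U>0$, $D>0$ and
$\eta>0$. On it $q=DQ>0$, and so $V>V_8$. Also $L>1$, so $C$ is negative and decreasing. By
\eqref{Uy}, $\dt{\ln y}>4m\al z$. Since $y<1$, it follows that $x_s<\infty$ and that $y$
increases to a limit $y_s\le1$. Again by \eqref{Uy}, $\dt{\ln U}<\Lambda<1+mz/U_8$. Thus
$\ln U$ is bounded below and its derivative is bounded above, so $V$ has a finite limit
$V_s\ge V_8$.

\medskip\noindent
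\underline{Step 2: if $V_s<0$, then $E$ has a positive lower bound near $x_s$.}
For $\beta>0$ this is immediate from Lemma~\ref{lem:ric} and \eqref{h}.

Let $\beta\le0$, so that $m=2$. By Lemma~\ref{lem:parabola}, $V>|C|(1-2|C|)>0$ for as long as
$|C|\le\frac15$. Since $V_s<0$, the solution must pass through $|C|=\frac15$, and there
$V>\frac3{25}$. At a point $\bar x$ where $V$ is maximal we have $K=0$, and therefore
\[
\eta(\bar x)=\frac{(3-4z)V}{2U}>\frac54\cdot\frac3{28}>\frac18.
\]
At any zero of $K$, equation \eqref{ric} gives $\dot K=2U\dot Q=4UC^2QL/D>0$. Hence $K>0$,
and $V$ decreases, on $(\bar x,x_s)$.

On the part of $(\bar x,x_s)$ where $V\ge0$, we have $2UQ-q'=K+V-1+(\ga+2)z>-1$, and
$2C^2QL>K$ by \eqref{mom}. So $E>0$ there, and $\eta$ increases.

On the remaining part $V<0$, and $q>0$ means that $|V|h<2zU^2$. Also
\[
z|\beta|=z\big(1-4(\ga+1)z\big)\le\frac1{16(\ga+1)}<\frac1{32}.
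\]
Lemma~\ref{lem:ric} now gives $E\ge4U^2(\eta^2-\frac1{64})$. Thus $\eta$ keeps increasing, and
$E\ge4U_8^2\big(\eta(\bar x)^2-\frac1{64}\big)>0$.

\medskip\noindent
\underline{Step 3: $y_s=1$.}
Otherwise the solution continues beyond $x_s$ with $D>0$, and maximality forces
$\eta(x_s)=0$. If $V_s\ge0$, this contradicts \eqref{eta}. If $V_s<0$, it contradicts Step 2,
by which $\eta$ is increasing near $x_s$.

\medskip\noindent
\underline{Step 4: $V_s>V_8$.}
Suppose that $V_s=V_8$. By \eqref{Uy},
\[
\frac{d\ln U}{d\ln y}=\frac{\Lambda-myQ}{2\big(m(\al+y)Q+M\big)}.
\]
This is bounded near $x_s$, because $Q>0$, $\Lambda$ is bounded, and $M$ has a positive limit.
Hence $V-V_8=O(1-y)$, and so $Q=q/(U^2(1-y))$ is bounded. Then $\dot y$ is bounded too, and
Step 2 gives
\[
\frac{dQ}{dy}=\frac E{U^2(1-y)\,\dot y}\ge\frac\delta{1-y}
\]
near $y=1$, for some $\delta>0$. This makes $Q$ unbounded, a contradiction.

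Therefore $q(V_s)>0$. It follows that $Q\to\infty$ and $dV/dx=-K/(\la x)\to-\infty$.

\medskip\noindent
\underline{Step 5: $v_1>0$.}
The system \eqref{ode} is invariant under $(x,C)\mapsto(-x,-C)$. If $v_1=0$, then the
uniqueness in Lemma~\ref{lem:origin} gives $(V,C)(x)=(V(-x),-C(-x))$ for as long as $D>0$.
Then $V_s=V_*\le V_8$, contrary to Step 4.
\end{proof}

\section{The connection curve and the jump locus}\label{sec:jump}

We first show that the flow behind the shock meets no stationary point. The definitions
of $K$ and $L$ give
\begin{equation}\label{phi}
UL-\al K=\varphi(V):=U+\mu+\al nV,
\end{equation}
and $\varphi$ is an increasing function.

\begin{lemma}\label{lem:phi}
We have $\varphi(V_8)>0$. Hence $K$ and $L$ have no common zero with $V\ge V_8$.
\end{lemma}

\begin{proof}
Suppose that $\varphi(V_8)\le0$. By \eqref{sys} and \eqref{phi},
$\dt{\ln(U^\al C)}=\varphi/U$, which is negative on $[-1,x_*)$. As $x<0$ there, $U^\al C$
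increases with $x$. Hence $U_1^\al C_1<U_8^{1+\al}$. Since
$C_1/U_1=\sqrt{\ga/\al}\ge\sqrt3$ and $\al\le1$, we obtain
\begin{equation}\label{ratio}
(U_8/U_1)^2>\sqrt3.
\end{equation}

Now put $\tau=\al b$. Since $\mu=mU_6U_8$, the inequality $\varphi(V_8)\le0$ reads
$n\tau\ge1+mU_6$. For both values of $m$ this implies $3\tau\ge1+2U_6$. By \eqref{b} and
$\ga\ge3\al$,
\[
U_6=\frac{\ga b}{\ga b+2}\ge\frac{3\tau}{3\tau+2}.
\]
The last two inequalities give $(3\tau-2)(3\tau+1)\ge0$, so $\tau\ge\frac23$. As $b<\sqrt2$, it
follows that $\al>\frac{\sqrt2}3>\frac49$. But then
\[
\frac{U_8}{U_1}=\frac{1+\al}{\al+\tau}\le\frac{1+\al}{\al+\frac23}<\frac{13}{10},
\]
which contradicts \eqref{ratio}.
\end{proof}

\begin{lemma}[The connection curve]\label{lem:inner}
Exactly one trajectory $\Gamma_\infty$ in $\{C<0,\ D<0\}$ tends to $P_\infty$, and it does so as
$x\to\infty$. In terms of $w=1/y$ it is a graph $U=\mathcal U(w)$, $0<w<1$, where $\mathcal U$ is
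continuous and strictly decreasing and $\mathcal U(1^-)=U_8$. It is also a graph over
$C\in(-\infty,C_9)$. Along it, $\rho$ and $p$ are increasing functions of $r$ at fixed $t$.
\end{lemma}

\begin{proof}
Use $s=-\la^{-1}\ln x$ as independent variable. At fixed $t$ it equals $\ln r$ up to a
constant. By \eqref{sys},
\[
\frac{dV}{ds}=K,\qquad \frac{dw}{ds}=2wS,\qquad
S=L+\frac KU=m(1+\al)Q+\frac{n-mz}U-m,
\]
where
\[
Q=-\frac w{1-w}\Big(1-\frac{U_6}U\Big)\Big(1-\frac{U_8}U\Big).
\]
This autonomous system is analytic for $U>0$ and $w<1$. For $V>V_8$ and $0\le w<1$ we read
off
\begin{equation}\label{coop}
\partial_wK<0,\qquad \partial_VS<0.
\end{equation}

The point $P_\infty$ is the equilibrium $(V,w)=(\overline V_\infty,0)$. Here
$\overline V_\infty>-2z>V_8$, because $|V_8|=2z/|V_6|$. The linearisation is triangular, with
eigenvalues $-n$ and $2S=2(1+mz/U)>0$. So the equilibrium is a saddle whose stable manifold
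lies in $\{w=0\}$. Exactly one orbit with $w>0$ tends to it, and it does so as $s\to-\infty$.
Since $\partial_wK<0$, the unstable direction has $dV/dw<0$. Thus $K<0<S$ on this orbit near
the saddle.

Follow the orbit for as long as $V>V_8$, $w<1$ and $K<0<S$. It is monotone, so it tends to
a point $(V_e,w_e)$. Suppose that $w_e<1$. At this point $K\le0\le S$, and one of the
following holds.
\begin{itemize}
\item $V_e=V_8$. Then $Q=0$ and $K=n(\overline V_\infty-V_8)>0$, a contradiction.
\item $V_e>V_8$ and $K=S=0$. Then $L=0$, contrary to Lemma~\ref{lem:phi}.
\item $V_e>V_8$ and exactly one of $K$, $S$ vanishes. The point is then reached at a finite
$s$. If $K=0$, then $dK/ds=2wS\,\partial_wK<0$ by \eqref{coop}. If $S=0$, then
$dS/ds=K\,\partial_VS>0$. Either is incompatible with $K<0<S$ at earlier times.
\end{itemize}
Hence $w_e=1$. If $V_e>V_8$, then $Q\to-\infty$ and $S\to-\infty$, which is impossible. So
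$V_e=V_8$, and this proves the assertions about $\mathcal U$.

Finally, $L=S-K/U>0$, so $|C|$ decreases from $\infty$ to $U_8$ as $s$ increases. Since
$Q<0$ on the orbit, Lemma~\ref{lem:Q} shows that $d\ln R/ds=m(2z/U-Q)$ and
$d\ln p/ds=-m\ga Q$ are positive.
\end{proof}

\begin{lemma}[Monotonicity of the jump locus]\label{lem:locus}
Along the solution of Proposition~\ref{prop:max}, the quantities $U_+$ and $w_+=1/y_+$
defined by \eqref{RH} are strictly increasing in $x\in(0,x_s)$.
\end{lemma}

\begin{proof}
The claim for $w_+$ follows from \eqref{RH}, since $y$ increases. By \eqref{RH} and
\eqref{Uy},
\[
(\al+y)\dt{\ln U_+}=my(\al+y)Q+(\al+y)\Lambda+2yM.
\]
If $V\ge0$, then $\Lambda\ge0$ and the right side is positive.

Let $V<0$, so that $\Lambda<0$. By \eqref{eta} and \eqref{h}, the inequality $\eta>0$ gives
$|V|/U<by$. Since $\al b<1$, it follows that $\al\Lambda>-y(1+\mu/U)$. Therefore
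\[
(\al+y)\Lambda+2yM=(\al-y)\Lambda+2y\Big(1+\frac{mz}U\Big)
>y\Big(1-\frac{(\ga-2)mz}U\Big).
\]
This is positive, because $(\ga-2)mz\le\mu/3$ and $\mu/U<\mu/U_8=mU_6<2$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Part (i) is Lemma~\ref{lem:origin} and Proposition~\ref{prop:max}. The extension is maximal
because $dV/dx$ is unbounded at $x_s$. Part (ii) is Lemma~\ref{lem:inner}.

For (iii), observe that $w_+$ runs from $\al/\ga$ to $1$ as $x$ runs from $0$ to $x_s$. The
point $\Jp(V(x),C(x))$ lies on $\Gamma_\infty$ exactly when
\[
\Delta(x)=U_+(x)-\mathcal U\big(w_+(x)\big)
\]
vanishes. By Lemmas~\ref{lem:inner} and \ref{lem:locus}, $\Delta$ is continuous and strictly
increasing. Its limits at the two ends are
\[
\Delta(0^+)=U_1-\mathcal U(\al/\ga)<U_1-U_8<0,\qquad \Delta(x_s^-)=V_s-V_8>0.
\]
So $\Delta$ has exactly one zero $x_H$. The jump there is admissible because $y(x_H)<1$. The
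system is autonomous in $\ln x$, so $\Gamma_\infty$ has a unique parametrisation that passes
through $P_H$ at $x=x_H$. By Lemma~\ref{lem:inner} it is defined for all $x\ge x_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(V,C)$ from Theorem~\ref{thm:precise}. Determine $R$ from its value $R(0)$, equation
\eqref{ode}, and the jump condition $R_+U_+=RU$. Then \eqref{ansatz} is a classical solution
on either side of an admissible shock, and it attains the data \eqref{data} by
Lemma~\ref{lem:origin}.

It remains to check the weak formulation at $r=0$, which we do as in \cite{JT}. We claim
that, uniformly in $t>0$,
\begin{equation}\label{bounds}
\rho=O(1),\qquad u=O(r^{-\mu}),\qquad p=O(r^{-2\mu}).
\end{equation}
Ahead of the shock this holds because $V/x$, $C/x$ and $R$ are bounded on $[0,x_H]$. Behind
the shock, $|V|<1$ and $x\ge x_H$ give the bound for $u$. By Lemma~\ref{lem:inner}, $\rho$ and
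$p$ there are at most their values just behind the shock, which gives the other two
bounds.

Thus all conserved quantities and fluxes are $O(1+r^{-3\mu})$. Test the equations in
$\mathbb R^{m+1}$ against a smooth, compactly supported function, and integrate by parts
over $\{r>\varepsilon,\ t>0\}$. The terms on the shock cancel by the Rankine--Hugoniot
conditions. The terms on $r=\varepsilon$ are $O(\varepsilon^{m-3\mu})$, and $3\mu<m$. Letting
$\varepsilon\to0$, we find by dominated convergence that the flow is a weak solution with
data \eqref{data}.

For uniqueness, consider another solution in the stated class, with its shock at
$x=\tilde x$. By Lemma~\ref{lem:origin} and ODE uniqueness, it agrees with the maximal
extension on $(0,\min\{\tilde x,x_s\})$. That extension is not $C^1$ at $x_s$, and
admissibility requires $y<1$ ahead of the shock. Hence $\tilde x<x_s$. The state behind the
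shock is $\Jp(V(\tilde x),C(\tilde x))$, and it lies on $\Gamma_\infty$. By
Theorem~\ref{thm:precise}(iii), $\tilde x=x_H$. The two solutions then have the same state
behind the shock, so they agree for $x>x_H$ as well.
\end{proof}

\begin{remark}
On $\Gamma_\infty$ we have $Q=O(w)$, which decays exponentially as $s\to-\infty$. By
Lemma~\ref{lem:Q}, at fixed $t>0$ the pressure therefore has a positive limit at the
centre, while the density vanishes there like $r^{2mz/(1+\overline V_\infty)}$.
\end{remark}

\end{document}
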